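\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sU}{\mathscr U}
\newcommand{\sW}{\mathscr W}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

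\title[A short proof of the Cauchy--Born rule]{A Short Proof of the
Cauchy--Born Rule for\\ Lattice Models with Non-convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B28, 60G60; Secondary 74B20}
\keywords{Gradient fields; renormalisation group; free energy; elasticity}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adams, Buchholz,
Koteck\'y and M\"uller that the free energy of a Gaussian gradient field
depends smoothly on a small local perturbation, uniformly in the volume.
As in their work, the fields are vector valued and the interaction has
finite range and no symmetry. Strict convexity of the free energy at low
temperature, the Cauchy--Born rule and the Gaussian scaling limit follow.

The proof is a renormalisation group argument in which the Gaussian
measure is never changed and the renormalisation map extracts no terms.
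We control the marginal directions by comparison with the trajectories of
quadratic perturbations, whose boundedness can be read off from their
explicit partition functions. All maps are holomorphic, so the bounds on
derivatives come from Cauchy's estimate.
\end{abstract}

\maketitle

\section{Introduction}

We pursue two aims. The first is to reprove, under the original
hypotheses, the main theorem of Adams, Buchholz, Koteck\'y and M\"uller
\cite{ABKM} on gradient models with non-convex interactions. The second
is to show that much of the usual renormalisation group apparatus is
unnecessary for these models.

A gradient model is a random field $\varphi$ on a $d$-dimensional lattice,
with values in $\R^m$, whose energy is a sum of local functions of
$\nabla\varphi$. It describes an interface if $m=1$ and a deformed crystal
if $m=d$. The basic quantity is the free energy per site $W_\beta(F)$ at
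inverse temperature $\beta$ under an imposed linear deformation $F$.

For scalar fields with uniformly convex potentials, convexity and strict
convexity of $W_\beta$ were proved in \cite{FS,DGI}. Cotar, Deuschel and
M\"uller \cite{CDM} treated a class of non-convex potentials at high
temperature. Recently Buchholz, Cotar and Schweiger \cite{BCS} obtained
Gaussian scaling limits at all temperatures for a class of even monotone
potentials, for scalar fields at zero tilt. At low temperature and small
$F$, strict convexity was proved in \cite{AKM} for scalar fields and in
\cite{ABKM} in the generality needed for elasticity. In elasticity it
leads to strict quasiconvexity of $W_\beta$ near the rotations. This is a
positive temperature form of the Cauchy--Born rule, whose zero temperature
form is proved in \cite{FT,CDKM}. Hilger \cite{Hil} removed the passage to
subsequences from the results of \cite{ABKM}, and Adams and Koller
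\cite{AK} studied the scaling limit in infinite volume. Both papers build
on the renormalisation analysis of \cite{ABKM}, and we know of no
independent proof of its main theorem.

That analysis belongs to a line of work on the dipole gas and related
models \cite{GK,BY,Bry,Dim}. The relevant terms are extracted at each
scale, and the quadratic ones are absorbed into the Gaussian measure. Most
of the technical effort in \cite{ABKM} goes into these two operations. Our
renormalisation map performs neither: it integrates out one scale and
regroups the terms. A single fixed point argument then places the
trajectory exponentially close to that of an exactly solvable quadratic
perturbation. We use no result from the renormalisation group literature.

Section~\ref{s:results} states the results, and the applications are
reduced to the main theorem there and in Section~\ref{s:elastic}.
Section~\ref{s:method} explains the method and the origin of its
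ingredients. The remaining sections contain the proof.

\section{Setting and Main Results}\label{s:results}

\subsection{Setup}
Fix integers $d\ge2$, $m\ge1$ and $b\ge2$. Side lengths $n$ always range
over $b,b^2,b^3,\dots$, and $\Lambda=\Lambda_n=(\Z/n\Z)^d$. Let
$\mathcal X_n$ be the space of fields $\varphi:\Lambda\to\R^m$ with zero
sum, with the $\ell^2$ scalar product and Lebesgue measure $d\varphi$. We
write $\nabla^\alpha$ for iterated forward differences. Fix a set of
multiindices
\[
 \{e_1,\dots,e_d\}\subset\cI\subset\{0,\dots,R\}^d\setminus\{0\},
\]
and put $\cG=(\R^m)^{\cI}$ and
$D\varphi(x)=(\nabla^\alpha\varphi(x))_{\alpha\in\cI}\in\cG$. By
periodicity, $\sum_xD\varphi(x)=0$. For a linear map $F:\R^d\to\R^m$ we
denote the constant $DF$ by $\bar F$; then $|\bar F|=|F|$. We consider
quadratic forms $\sQ(z)=z\cdot Qz$ on $\cG$ with
\begin{equation}\label{e:Q}
 \omega_0|z|^2\le\sQ(z)\le\omega_0^{-1}|z|^2 .
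\end{equation}
Total derivatives are written $f',f'',f^{(j)}$. We call a function
\emph{subgaussian} if it is $O(e^{t|z|^2})$ for every $t>0$.

\subsection{Results for generalised gradient models}
The free energy of a potential $\sU:\cG\to\R$ is
\begin{equation}\label{e:W}
 W_{\beta,n}(F)=-\frac1{\beta n^d}\log\int_{\mathcal X_n}
 \exp\Big(-\beta\sum_{x\in\Lambda}\sU(\bar F+D\varphi(x))\Big)\,d\varphi .
\end{equation}

\begin{theorem}\label{t:convex}
Let $r_1\ge2$ and let $\sU\in C^{3+r_1}(\cG)$ have subgaussian derivatives
of orders $3,\dots,3+r_1$. Suppose that $\sQ=\sU''(0)$ satisfies
\eqref{e:Q} and that, for some $\omega>0$,
\begin{equation}\label{e:U}
 \sU(z)-\sU(0)-\sU'(0)z\ge\omega|z|^2\qquad\text{for all }z\in\cG .
\end{equation}
Then there are $\beta_0,\delta,c>0$ such that the following holds for all
$\beta\ge\beta_0$.
\begin{enumerate}
\item[(i)] For every $n$ there is a constant $c_{\beta,n}$ such that
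$W_{\beta,n}(F)-\sU(\bar F)-c_{\beta,n}$ has norm at most $c/\beta$ in
$C^{r_1}(B_\delta(0))$. Moreover $W_{\beta,n}''\ge\omega_0/4$ on
$B_\delta(0)$.
\item[(ii)] $W_{\beta,n}(G+F)-W_{\beta,n}(G)-W_{\beta,n}'(G)F\ge|F|^2/c$
for $|G|<\delta/2$ and all $F$, $n$.
\item[(iii)] $W_{\beta,n}$ converges in $C^{r_1}(B_\delta(0))$ as
$n\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Results for discrete elasticity}
Let $m=d$, let $\Sigma\subset\Z^d$ be a finite set containing $\{0,1\}^d$,
and let $U$ be a real function of $\psi\in(\R^d)^\Sigma$ modulo constants.
We identify linear maps with their restrictions to $\Sigma$ and assume:
\begin{enumerate}
\item[(H1)] $U(O\psi)=U(\psi)$ for $O\in SO(d)$;
\item[(H2)] $U\ge0$, and $U$ vanishes exactly on $SO(d)$;
\item[(H3)] $U''(\id)$ is positive definite on the orthogonal complement
of the skew-symmetric linear maps;
\item[(H4)] $\liminf_{|\psi|\to\infty}U(\psi)/|\psi|^d>0$;
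\item[(H5)] $U\in C^{3+r_1}$ with $r_1\ge2$, and its derivatives of orders
$2,\dots,3+r_1$ are subgaussian.
\end{enumerate}
Define $W^U_{\beta,n}(F)$ as in \eqref{e:W}, with the energy
$\sum_xU\big((F+\varphi(x+\cdot))|_\Sigma\big)$.

\begin{theorem}[Cauchy--Born rule]\label{t:CB}
There are $\beta_0,\delta,\alpha,c>0$ such that for $\beta\ge\beta_0$ the
functions $W^U_{\beta,n}$ belong to $C^{r_1}(B_\delta(\id))$ and converge
in this space. On $B_\delta(\id)$, the function $W^U_{\beta,n}+\alpha\det$
and the restriction of $W^U_{\beta,n}$ to symmetric matrices have Hessians
at least $1/c$. For $G\in B_{\delta/2}(\id)$, bounded open
$\Omega\subset\R^d$ and $u\in C^1_c(\Omega,\R^d)$,
\begin{equation}\label{e:qc}
 \int_\Omega\big(W^U_{\beta,n}(G+\nabla u)-W^U_{\beta,n}(G)\big)\,dx
 \ge\frac1c\int_\Omega|\nabla u|^2\,dx .
\end{equation}
\end{theorem}

\subsection{Results for abstract perturbations}
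Fix $\zeta\in(0,1)$ and $r_0\ge3$. Let $\mathbf E$ be the Banach space of
$C^{r_0}$ functions $\cK:\cG\to\mathbb C$ with
\[
 \|\cK\|=\sup_{z\in\cG}\,e^{-\frac12(1-\zeta)\sQ(z)}
 \sum_{|\alpha|\le r_0}\frac{|\partial^\alpha\cK(z)|}{\alpha!}<\infty .
\]
Let $\mu_{\sQ}$ be the probability measure on $\mathcal X_n$ with density
proportional to $\exp(-\frac12\sum_x\sQ(D\varphi(x)))$, and set
\[
 \sZ_n(\cK,f)=\int e^{(f,\varphi)}\prod_{x\in\Lambda}
 \big(1+\cK(D\varphi(x))\big)\,\mu_{\sQ}(d\varphi).
\]
Our main theorem is the following.

\begin{theorem}\label{t:main}
There is $\varrho>0$, depending only on $d,m,\cI,b,\omega_0,\zeta$, such
that for every $\sQ$ satisfying \eqref{e:Q} there are holomorphic
functions $\sW_n$ on $B_{2\varrho}(0)\subset\mathbf E$ with $\sW_n(0)=0$
and
\[
 \sZ_n(\cK,0)=e^{-n^d\sW_n(\cK)},\qquad|\sW_n|\le1,\qquad
 |\sW_n-\sW_{n'}|\le n^{-d}\quad\text{for }n'\ge n .
\]
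In particular, for $\|\cK\|<\varrho$ and all $j$ and $n$,
\begin{equation}\label{e:cauchy}
 \frac1{j!}\big|\sW_n^{(j)}(\cK)(\dot\cK,\dots,\dot\cK)\big|
 \le\varrho^{-j}\|\dot\cK\|^j ,
\end{equation}
and $\sW_n$ converges with all its derivatives, uniformly on
$B_\varrho(0)$.
\end{theorem}

For real $\cK$, continuity shows that $\sZ_n(\cK,0)>0$ and that
$\sW_n(\cK)$ is the usual real free energy. Thus Theorem~\ref{t:main}
contains the main theorem of \cite{ABKM}, Theorem~2.8 there, which asserts
bounds of the type \eqref{e:cauchy} and convergence of a subsequence for
real $\cK$ and large odd $b$. Theorems~\ref{t:convex} and~\ref{t:CB}
contain Theorems~2.2 and~2.6 of \cite{ABKM}, and the next result contains
Theorem~2.10.

\begin{theorem}\label{t:scaling}
For every real $\cK$ with $\|\cK\|<\varrho$ there is a positive definite
operator $\tilde Q$ on $\cG$ with the following property. If
$f\in C^\infty(\R^d/\Z^d,\R^m)$ has mean zero and
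$f_n(x)=n^{-(d+2)/2}f(x/n)$, then
\[
 \lim_{n\to\infty}\frac{\sZ_n(\cK,f_n)}{\sZ_n(\cK,0)}
 =e^{\frac12(f,\mathscr A^{-1}f)},\qquad
 \mathscr A=-\sum_{i,j=1}^d\tilde Q_{e_ie_j}\partial_i\partial_j .
\]
\end{theorem}

\subsection{From abstract perturbations to generalised gradient models}
Here and in Section~\ref{s:elastic}, constants may depend on the
potential.

\begin{proof}[Proof of Theorem~\ref{t:convex}]
Put $V_F(z)=\sU(\bar F+z)-\sU(\bar F)-\sU'(\bar F)z$. For small $\delta$,
\begin{equation}\label{e:VF}
 V_F(z)\ge\tfrac\omega2|z|^2\qquad\text{if }|F|\le\delta,\ z\in\cG .
\end{equation}
Indeed, \eqref{e:U} gives $\sU''\ge\omega$ on some ball $B_{2t}(0)$, which
settles the case $|z|\le t$. For $|z|\ge t$ use
$V_F(z)=V_0(\bar F+z)-V_0(\bar F)-V_0'(\bar F)z
\ge\omega|\bar F+z|^2-c\delta(\delta+|z|)$.

For $0<\tau\le1$ let $V_{F,\tau}(z)=\tau^{-2}V_F(\tau z)$. Extend this by
continuity to $\tau=0$ and set
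$\cK_{F,\tau}=\exp(\frac12\sQ-V_{F,\tau})-1$. The function $V_{F,\tau}$
vanishes with its gradient at $z=0$, and its Hessian is
$\sU''(\bar F+\tau z)$. Hence its derivatives of order at most $3$ in $z$
and at most $r_1$ in $F$ are continuous in $(F,\tau,z)$ and subgaussian,
uniformly in $(F,\tau)$. Take $r_0=3$ and $\zeta=\omega\omega_0/2$. By
\eqref{e:VF}, the corresponding derivatives of $\cK_{F,\tau}$, multiplied
by $e^{-(1-\zeta)\sQ/2}$, tend to zero as $|z|\to\infty$, uniformly in
$(F,\tau)$. So $\cK_{F,\tau}$ and its first $r_1$ derivatives in $F$ are
continuous $\mathbf E$-valued functions on the compact set
$\{|F|\le\delta\}\times[0,1]$. Since $\cK_{0,0}=0$, we have
$\|\cK_{F,\tau}\|<\varrho$ for small $\delta$ and $\tau$.

Rescaling $\varphi$ by $\tau=\beta^{-1/2}$ and using $\sum_xD\varphi(x)=0$
gives
\[
 W_{\beta,n}(F)=\sU(\bar F)+c_{\beta,n}+\beta^{-1}\sW_n(\cK_{F,\tau}),
\]
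where $c_{\beta,n}$ is the free energy of the potential $\sQ/2$ at $F=0$.
Theorem~\ref{t:main} and the chain rule now give (i). They also give
(iii), because in Fourier variables $c_{\beta,n}$ is a Riemann sum of a
function that is continuous apart from a logarithmic singularity at $0$.

For $|F|<\delta/2$, (ii) follows from (i). For any $F$, \eqref{e:VF} gives
\[
 \sum_x\sU(\bar G+\bar F+D\varphi(x))\ge
 n^d\Big(\sU(\bar G)+\sU'(\bar G)\bar F+\frac\omega2|F|^2\Big)
 +\frac{\omega\omega_0}2\sum_x\sQ(D\varphi(x)).
\]
Insert this in \eqref{e:W}, rescale the Gaussian integral, and use (i) at
$G$. The left side of (ii) is then at least
$\frac\omega2|F|^2-c(1+|F|)/\beta$, which suffices for $|F|\ge\delta/2$
and large $\beta$.
\end{proof}

\section{Discrete Nonlinear Elasticity}\label{s:elastic}

As in \cite{ABKM}, we add two null Lagrangians to $U$. The first is the
discrete determinant of \cite{FT,CDKM}.

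\begin{proof}[Proof of Theorem~\ref{t:CB}]
Let $\mathsf N(\psi)=\int_{[0,1]^d}\det\nabla\hat\psi$, where $\hat\psi$
is the multilinear interpolation of $\psi$, and let $\tilde{\mathsf N}$ be
$\mathsf N$ minus its first order Taylor polynomial at $\id$. Then
$\tilde{\mathsf N}(O)=d-\tr O>0$ for rotations $O\ne\id$, and
$\mathsf N''(\id)(S,S)=|S|^2$ for skew-symmetric $S$. We claim that for
some $\alpha,\omega>0$
\begin{equation}\label{e:coercive}
 U(\psi)+\alpha\tilde{\mathsf N}(\psi)\ge\omega|\psi-\id|^2
 \qquad\text{for all }\psi .
\end{equation}
Such an inequality holds near $\id$: by (H2) and (H3) the kernel of
$U''(\id)\ge0$ consists of the skew-symmetric maps, so
$U''(\id)+\alpha\mathsf N''(\id)>0$ for small $\alpha>0$. It holds near any
other rotation because $\tilde{\mathsf N}>0$ there, near any remaining
point because $U>0$ there, and near infinity by (H4). As $U\ge0$, the
inequality persists when $(\alpha,\omega)$ is multiplied by a number in
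$(0,1)$. Compactness proves \eqref{e:coercive}.

Choose a cube $x_0+\{0,\dots,R\}^d\supset\Sigma$ and take
$\cI=\{0,\dots,R\}^d\setminus\{0\}$. By Newton interpolation,
$\psi\mapsto D\psi(x_0)$ identifies fields on the cube, modulo constants,
with $\cG$. Let $m_i(\psi)$ be the mean of $|\nabla_i\psi|^2$ over the
edges of the cube in direction $e_i$, and define
\[
 \sU(D\psi(x_0))=(U+\alpha\mathsf N)(\id+\psi)
 +\alpha'\sum_{i=1}^d\big(m_i(\psi)-|\nabla_i\psi(0)|^2\big).
\]
For small $\alpha'>0$, \eqref{e:coercive} absorbs the negative terms and
yields \eqref{e:U} with a new $\omega$. Hence $\sU$ satisfies the
hypotheses of Theorem~\ref{t:convex}. Put $\psi=F+\varphi(x+\cdot)$ and
sum over $x\in\Lambda$. The last term sums to zero. The term $\mathsf N$
sums to $n^d\det(\id+F)$, because the integral of a Jacobian over a period
is unchanged by a periodic Lipschitz perturbation. Therefore
\[
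 (W^U_{\beta,n}+\alpha\det)(\id+F)=W_{\beta,n}(F),\qquad
 (U+\alpha\det)(\id+F)=\sU(\bar F).
\]
Regularity, convergence and the convexity of $W^U_{\beta,n}+\alpha\det$
follow from Theorem~\ref{t:convex}. By part (i), the Hessian of
$W^U_{\beta,n}$ differs by $O(1/\beta)$ from that of $U$, which near $\id$
is positive definite on symmetric matrices. Finally, integrating (ii) with
$F=\nabla u(x)$ gives \eqref{e:qc}, since $\nabla u$ and
$\det(G+\nabla u)-\det G$ integrate to zero.
\end{proof}

\begin{remark}
The added terms do not change the Gibbs measure. So
Theorem~\ref{t:scaling}, applied to $\cK_{F,\tau}$ and $\tau f$, gives the
Gaussian scaling limit in both settings for $\beta\ge\beta_0$.
Theorems~2.3 and~2.7 of \cite{ABKM} are printed with $\beta\ge1$, but
their derivation also needs $\cK_{F,\tau}$ to be small. Like \cite{Hil},
we claim the scaling limit only for large $\beta$.
\end{remark}

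\section{Outline of the Method}\label{s:method}

We write the Gaussian gradient field as a sum of independent fields of
finite range $O(L^k)$ and integrate them out in turn. After $k$ steps the
integrand is the partition function of a polymer gas with activity $K_k$,
and
\[
 K_{k+1}=\cR_k(K_k)=\cL_kK_k+\cN_k(K_k).
\]
The linear map $\cL_k$ involves single blocks only, and $\cN_k$ has a
small Lipschitz constant. Modulo a finite dimensional space of constant,
linear and quadratic terms, $\cL_k$ is a strong contraction.

Constant and linear terms can be adjusted in the initial condition, since
they change the partition function by an explicit factor. Quadratic terms
cannot. They are marginal, and a Lipschitz bound on $\cN_k$ does not stop
them from drifting over many scales. This is why \cite{ABKM} varies the
Gaussian measure. Doing so requires a family of finite range
decompositions with matching upper and lower bounds \cite{Buc}, and
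differentiability of every step with respect to the measure.

We apply the same maps $\cR_k$ to a purely quadratic perturbation $q$
instead. The resulting trajectory $G_k(q)$ is not explicit, but its
partition function at a constant field is. This determines the constant
and quadratic parts of $G_k(q)$ up to small errors, so $G_k(q)$ cannot
drift (Proposition~\ref{p:gauss}). We then choose $q$ and the initial
constant and linear terms so that $K_k-G_k(q)=O(2^{-k})$. Because nothing
is extracted, one activity and one family of weights are enough.

Several ingredients are borrowed, although we prove all that we use.
Finite range decompositions go back to \cite{BGM}, and their construction
from polynomials of the operator to Bauerschmidt \cite{Bau}. Polymer norms
and the geometry of large polymers follow \cite{BY,Bry}, and testing
against lattice polynomials follows \cite{BS}. From \cite{ABKM} we take
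the assignment of each small polymer to a single block, and the definition
of weights by Gaussian convolution. Lemma~\ref{l:gas} is Dobrushin's
induction \cite{Dob}. Locality was used to compare different volumes in
\cite{Hil}. Controlling a marginal coupling through a solvable reference
model is an idea from the theory of one-dimensional fermions, where the
Luttinger model plays this role \cite{BGPS}. Our contribution is to use
that idea to remove both the extraction and the change of measure.

\section{Choice of Parameters}

From now on $c,c_0,c_1,\dots$ are constants that depend only on
$d,m,\cI,\omega_0,\zeta$, and $c$ may change from line to line. A constant
$c_L$ may also depend on $L$. The fixed parameters are
\[
 s=\lfloor d/2\rfloor+1,\qquad M=s+2d,\qquad r=MR+2d,\qquad a=1-\zeta/3,
\]
and a small constant $\sigma>0$ chosen in Lemma~\ref{l:weights}. The free
parameters are chosen in the following order, each in terms of the earlier
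ones: a small Lipschitz constant $\theta\le\frac12$; a large block factor
$L\ge2^{d+3}r$, which is a power of $b$; a large polymer weight $A$; a
small radius $\eps$; and the radius $\varrho\le\eps$. None of them depends
on $n$. The number of steps $N$ is defined by $L^N\le n<L^{N+1}$. Note
that $L^N$ divides $n$.

\section{The Multiscale Analysis}

\subsection{Finite range decomposition}
Let $T=Q^{1/2}D$. Under $\mu_{\sQ}$ the field $\xi=T\varphi$ is Gaussian,
and its covariance $C$ is the orthogonal projection of
$\ell^2(\Lambda,\cG)$ onto the range of $T$. From now on we write $\cK$
for $\cK\circ Q^{-1/2}$, keeping the original norm. Then
\begin{equation}\label{e:K}
 \sZ_n(\cK,0)=\E\prod_x\big(1+\cK(\xi(x))\big),\qquad
 |\cK^{(j)}(z)|\le c\|\cK\|e^{\frac12(1-\zeta)|z|^2}\quad(j\le3).
\end{equation}

\begin{lemma}\label{l:frd}
There are translation invariant operators
$0=C_0\le C_1\le\dots\le C_{N+1}=C$ such that, for $0\le k\le N$, the
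kernel of $C_k$ vanishes at $\ell^\infty$-distances greater than $MRL^k$,
and the Fourier symbol of $C-C_k$ is at most $c(1+L^k|p|)^{-2M}$.
\end{lemma}

\begin{proof}
Fix a constant $t_0\ge\|TT^*\|$ independent of $n$. The formula
\[
 \chi_k(t_0\sin^2\vartheta)
 =\Big(\frac{\sin(L^k\vartheta)}{L^k\sin\vartheta}\Big)^{2M}
\]
defines a polynomial $\chi_k$ of degree $M(L^k-1)$ with $\chi_k(0)=1$.
Since $|\sin L\vartheta|\le L|\sin\vartheta|$, we have
$1=\chi_0\ge\chi_1\ge\dots\ge0$ on $[0,t_0]$. Put $C_k=1-\chi_k(TT^*)$ for
$k\le N$. These operators increase, and the range bound holds because
$TT^*$ has range at most $R$. Also $C-C_k=C\chi_k(TT^*)\ge0$. At a
momentum $p\in(-\pi,\pi]^d$, the non-zero eigenvalues of the symbol of
$TT^*$ are eigenvalues of the symbol of $T^*T$, so they are at least
$|p|^2/c$. It remains to use
$\chi_k(t)\le\min\{1,(L^{2k}t/t_0)^{-M}\}$.
\end{proof}

Write $\xi=\xi_1+\dots+\xi_{N+1}$, with independent centred Gaussian
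fields $\xi_k$ of covariance $C_k-C_{k-1}$, and let $\xi_{\le k}$ and
$\xi_{>k}$ denote the partial sums. Each $\xi_k$ has zero sum over
$\Lambda$, because $C$ annihilates constants. For $k\le N$ we have
$n^{-d}\sum_p(1+L^k|p|)^{-2d}\le cL^{-kd}$. Hence, for $|\alpha|\le s+d$,
\begin{equation}\label{e:cov}
 \big\|\operatorname{Cov}(L^{k|\alpha|}\nabla^\alpha\xi_{>k})\big\|\le c,
 \qquad\E\,|L^{k|\alpha|}\nabla^\alpha\xi_{>k}(x)|^2\le cL^{-kd},
\end{equation}
where the first norm is the operator norm on $\ell^2$. The same bounds
hold for $\xi_{k+1}$.

\subsection{Polymers}
For $0\le k\le N$, the \emph{$k$-blocks} are the translates of
$\{0,\dots,L^k-1\}^d$ by $L^k\Z^d$. Two of them are \emph{adjacent} if
their $\ell^\infty$-distance is at most $rL^k$. A \emph{$k$-polymer} is a
set $X$ of $k$-blocks, and $|X|$ is its cardinality. Connectedness refers
to adjacency, and connected polymers are non-empty. We write $B$ for
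$\{B\}$. Let $X^+\subset\Lambda$ be the set of sites within distance
$dL^k$ of a block of $X$. By the choice of $r$,
\begin{equation}\label{e:sep}
 \operatorname{dist}(Y_1^+,Y_2^+)>MRL^k
 \quad\text{for distinct components $Y_1,Y_2$ of a $k$-polymer.}
\end{equation}

Let $k<N$ and let $Y$ be connected. If $|Y|\ge2^{d+2}$, let $\pi Y$ be the
set of $(k+1)$-blocks that contain a block of $Y$. Otherwise $Y$ has
diameter less than $L^{k+1}/2$. It then has a connected lift to $\Z^d$,
unique up to translation, and so a lexicographically first block. In this
case $\pi Y$ is the $(k+1)$-block containing that block. For a general
polymer $X$, let $\pi X$ be the union of the $\pi Y$ over its components
$Y$.

The map $\pi$ commutes with translations by $L^{k+1}\Z^d$, preserves
connectedness, and satisfies $X^+\subset(\pi X)^+$. Moreover,
\begin{equation}\label{e:half}
 |\pi Y|\le|Y|/2\qquad\text{if $Y$ is connected and }|Y|\ge2 .
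\end{equation}
This is clear if $|Y|<2^{d+2}$. Otherwise walk around a spanning tree of
$Y$, listing at most $2|Y|$ blocks, and cut the list into pieces of length
$2^{d+3}$. Each piece meets at most $2^d$ blocks of scale $k+1$, so
$|\pi Y|\le2^d+|Y|/4\le|Y|/2$.

\subsection{The renormalisation map}
An \emph{activity} $K$ on scale $k$ assigns to each connected $k$-polymer
$Y$ a complex $C^3$ function $K(Y,\eta)$ of $\eta\in\cG^\Lambda$ that
depends only on $\eta|_{Y^+}$. We require invariance under simultaneous
translations of $Y$ and $\eta$ by $L^k\Z^d$. The field $\eta$ need not be
a gradient; in particular it may be constant. For any polymer $X$, let
$K(X,\eta)$ be the product of $K(Y,\eta)$ over the components $Y$ of $X$.
Define
\begin{equation}\label{e:R}
 Z_k(K,\eta)=\sum_XK(X,\eta),\qquad
 \cR_k(K)(U,\eta)=\sum_{X:\,\pi X=U}\E\,K(X,\eta+\xi_{k+1}),
\end{equation}
the latter for $k<N$ and connected $(k+1)$-polymers $U$. The expectations
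exist for the activities of finite norm introduced in the next section.

\begin{lemma}\label{l:R}
The second formula in \eqref{e:R} holds for all $(k+1)$-polymers $U$.
Consequently $\E\,Z_k(K,\eta+\xi_{k+1})=Z_{k+1}(\cR_k(K),\eta)$.
\end{lemma}

\begin{proof}
Let $U_i$ be the components of $U$. Since $\pi$ preserves connectedness, a
polymer $X$ with $\pi X=U$ is a union of polymers $X_i$ with
$\pi X_i=U_i$. Conversely, any such $X_i$ satisfy $X_i^+\subset U_i^+$,
and these sets are more than $MRL^{k+1}$ apart by \eqref{e:sep}. So the
$X_i$ are mutually non-adjacent and are determined by their union $X$,
which satisfies $\pi X=U$. By Lemma~\ref{l:frd}, $K(X,\eta+\xi_{k+1})$ is
the product of the independent variables $K(X_i,\eta+\xi_{k+1})$. Hence
the sum factorises. Summing over $U$ gives the second claim.
\end{proof}

\section{Large Field Regulator and Norms}

For $S\subset\Lambda$ let $\eta_S$ be the restriction of $\eta$ to $S$,
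let $|\eta|_S$ be its $\ell^2$ norm, and let $C_k^S$ be the compression of
$C_k$ to $\ell^2(S,\cG)$. Put
\begin{gather*}
 g_k^S(\eta)=\frac a2\big(\eta_S,(a^{-1}-C_k^S)^{-1}\eta_S\big),\qquad
 v_k^S(\eta)=\sigma\sum_{1\le|\alpha|\le s+d}
 L^{2k|\alpha|}|\nabla^\alpha\eta|_S^2,\\
 w_k^X=\exp\big(g_k^{X^+}+v_k^{X^+}\big),\qquad
 \|\eta\|_{k,S}=\max_{|\alpha|\le s}\max_{x\in S}
 L^{k(d/2+|\alpha|)}|\nabla^\alpha\eta(x)| .
\end{gather*}
Since $0\le C_k\le1$, we have
$\frac{a^2}2|\eta|_S^2\le g_k^S(\eta)\le c|\eta|_S^2$. Also
$v_k^S\le L^{-2}v_{k+1}^S$.

\begin{lemma}\label{l:weights}
Let $0\le k\le N$, let $X$ be a $k$-polymer and let $B$ be a $k$-block.
\begin{enumerate}
\item[(i)] $g_k^S$ and $v_k^S$ increase with $S$, and $w_k^X$ is the
product of the weights of the components of $X$.
\item[(ii)] $\|\eta\|_{k,B^+}^2\le c\log w_k^B(\eta)$.
\item[(iii)] $\E\,w_k^X(\eta+\xi_{k+1})\le
c^{|X|}\exp\big(g_{k+1}^{X^+}(\eta)+2v_k^{X^+}(\eta)\big)$. For $k<N$ this
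is at most $c^{|X|}w_{k+1}^{\pi X}(\eta)$.
\item[(iv)] $\E\,w_k^B(t\eta+\xi_{k+1})\le c\,w_{k+1}^{\pi B}(\eta)^{1/2}$
for $k<N$ and $0\le t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The quantity $\frac2ag_k^S(\eta)$ is the supremum of
$2(f,\eta)-(f,(a^{-1}-C_k)f)$ over fields $f$ supported in $S$, so it
increases with $S$. Factorisation follows from \eqref{e:sep} and the range
of $C_k$.

(ii) On an interval of $l$ sites,
$\max|f|\le l^{-1}\sum|f|+\sum|\nabla f|$. Apply this in each coordinate
on the cube $B^+$, lifted to $\Z^d$, and use the Cauchy--Schwarz
inequality. This gives
\[
 L^{kd}\max_{B^+}|f|^2\le c\sum_{\alpha\in\{0,1\}^d}
 L^{2k|\alpha|}|\nabla^\alpha f|_{B^+}^2 .
\]
Now take for $f$ the differences of $\eta$ of order at most $s$.

(iii) Let $S=X^+$ and $\Gamma=C_{k+1}^S-C_k^S$. Gaussian integration gives
\[
 \E\,e^{g_k^S(\eta+\xi_{k+1})/a}
 =\det\big(1+(a^{-1}-C_{k+1}^S)^{-1}\Gamma\big)^{1/2}
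 e^{g_{k+1}^S(\eta)/a}.
\]
By \eqref{e:cov} the determinant is at most $e^{c\tr\Gamma}\le c^{|X|}$.
Next, $v_k^S(\eta+\xi_{k+1})\le2v_k^S(\eta)+2\sigma|y|^2$, where the
Gaussian vector $y$ collects the values of
$L^{k|\alpha|}\nabla^\alpha\xi_{k+1}$ on $S$. By \eqref{e:cov} its
covariance has norm at most $c$ and trace at most $c|X|$. For a small
constant $\sigma$ we therefore have
$\E\,e^{2\sigma|y|^2/(1-a)}\le c^{|X|}$. H\"older's inequality with
exponents $1/a$ and $1/(1-a)$ gives the first bound. The second follows
from (i) and $X^+\subset(\pi X)^+$.

(iv) Let $w=w_{k+1}^{\pi B}(\eta)$. By (ii) on scale $k+1$,
\[
 g_{k+1}^{B^+}(t\eta)\le c|\eta|_{B^+}^2
 \le cL^{-d}\|\eta\|_{k+1,B^+}^2\le cL^{-d}\log w .
\]
Also $v_k^{B^+}(t\eta)\le L^{-2}\log w$. Insert both bounds in (iii) and
take $L$ large.
\end{proof}

For a $C^3$ function $F$ of $\eta_S$, let $\|F^{(j)}(\eta)\|_{k,S}$ be the
norm of the $j$-linear form $F^{(j)}(\eta)$ with respect to
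$\|\cdot\|_{k,S}$, and set
\[
 |F|_{k,S,\eta}=\sum_{j=0}^3\frac1{j!}\|F^{(j)}(\eta)\|_{k,S}.
\]
This quantity is submultiplicative by the Leibniz rule, and it decreases
when $k$ or $S$ increases. Let $\cB_k$ be the Banach space of activities
with
\[
 \|K\|_k=\sup_{Y\text{ connected}}\ \sup_\eta\
 A^{|Y|-1}\,\frac{|K(Y,\cdot)|_{k,Y^+,\eta}}{w_k^Y(\eta)}<\infty .
\]
The contribution of single blocks to this norm does not involve $A$.

\section{Regularity of the Renormalisation Map}

Write $\cR_k=\cL_k+\cN_k$, where the linear map $\cL_k$ collects the terms
of \eqref{e:R} with $|X|=1$ and $\cN_k$ those with $|X|\ge2$.

\begin{proposition}\label{p:N}
The map $\cR_k:\cB_k\to\cB_{k+1}$ is a continuous polynomial with
$\cR_k(0)=0$, and $\|\cL_k\|\le cL^d$. If $A$ is large, then $\cN_k$ has
Lipschitz constant at most $\theta$ on the ball
$\|K\|_k\le\frac12A^{-3}$.
\end{proposition}

\begin{proof}
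Let $X$ have $j$ components and let $U=\pi X$. Submultiplicativity and
Lemma~\ref{l:weights}(i),(iii) give
\begin{equation}\label{e:term}
 |\E\,K(X,\cdot+\xi_{k+1})|_{k+1,U^+,\eta}
 \le c^{|X|}A^{j-|X|}\|K\|_k^j\,w_{k+1}^U(\eta).
\end{equation}
Differentiation under $\E$ is allowed because the weights are convex in
$\eta$, and so have an integrable majorant locally in $\eta$. The same
bound holds with a different activity on each component. This proves the
first sentence.

Now let $\|K\|_k\le A^{-3}$ and $|X|\ge2$. We claim that
\[
 A^{|U|-1}A^{j-|X|}\|K\|_k^{j}\le A^{-|U|}\|K\|_k .
\]
For $j=1$ this is \eqref{e:half}. For $j\ge2$, \eqref{e:half} gives
$2|U|\le|X|+j$, so the left side is at most
$A^{2j-1-|U|}A^{-3(j-1)}\|K\|_k=A^{2-j-|U|}\|K\|_k$. All blocks of $X$ lie
in $U^+$, so $\sum_{\pi X=U}c^{|X|}\le c_L^{|U|}$. For $A\ge c_L$ we get
$\|\cN_k(K)\|_{k+1}\le c_LA^{-1}\|K\|_k$. By Cauchy's estimate,
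$\|\cN_k'\|\le2c_L/A\le\theta$ on the ball of half the radius.
\end{proof}

\section{The Linear Part of the Renormalisation Map}

Let $\cH$ be the space of triples $h=(\kappa,\ell,q)$, where
$\kappa\in\mathbb C$, $\ell=(\ell_\alpha)_{|\alpha|<s}$ is a family of
complex linear forms on $\cG$, and $q$ is a complex quadratic form on
$\cG$. We identify $q$ with its symmetric matrix and write $|q|$ for the
operator norm. The norms
\[
 |h|_k=L^{kd}|\kappa|+\sum_{|\alpha|<s}L^{k(d/2-|\alpha|)}|\ell_\alpha|+|q|
\]
increase with $k$. For a set of sites $B$ put
\[
 H_k^h(B,\eta)=\sum_{x\in B}\Big(\kappa
 +\sum_{|\alpha|<s}\ell_\alpha(\nabla^\alpha\eta(x))
 +q(\eta(x))-\E\,q(\xi_{>k}(x))\Big).
\]
If $B$ is a $k$-block and $j\in\{k,k+1\}$, then \eqref{e:cov} gives
\begin{equation}\label{e:H}
 |H_j^h(B,\cdot)|_{k,B^+,\eta}\le c|h|_k(1+\|\eta\|_{k,B^+})^2 .
\end{equation}
Let $\iota_kh$ be the activity that equals $H_k^h$ on single $k$-blocks and
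vanishes on larger connected polymers. By \eqref{e:H} with
Lemma~\ref{l:weights}(ii), and by direct computation, respectively,
\begin{equation}\label{e:iota}
 \|\iota_kh\|_k\le c|h|_k,\qquad\cL_k\iota_k=\iota_{k+1}.
\end{equation}

\begin{proposition}\label{p:L}
For $k<N$ there is a linear map $\Pi_k:\cB_k\to\cH$ with
$|\Pi_kK|_k\le c\|K\|_k$ such that $\cM_k=\cL_k-\iota_{k+1}\Pi_k$
satisfies $\|\cM_k\|\le cL^{-1/2}\le\theta$. If $K$ is real, so is
$\Pi_kK$. If $K$ is even in $\eta$, then $\Pi_kK$ has $\ell=0$.
\end{proposition}

\begin{proof}
Let $\|K\|_k\le1$. Fix a $k$-block $B$ and put $S=B^+$,
$F=\E\,K(B,\cdot+\xi_{k+1})$ and $w=w_{k+1}^{\pi B}(\eta)$. By
Lemma~\ref{l:weights}(iv) and (ii),
\begin{equation}\label{e:F}
 |F|_{k,S,t\eta}\le cw^{1/2}\quad(0\le t\le1),\qquad
 (1+\|\eta\|_{k+1,S})^3\le cw^{1/2}.
\end{equation}

\emph{Step 1: Definition of $\Pi_k$.} The cube $S+[0,s]^d$ does not wrap
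around the torus, so we regard it as a subset of $\Z^d$ with lowest corner
$x_0$. The polynomials
$\phi_\alpha(x)=\prod_i\binom{x_i-x_{0,i}}{\alpha_i}$ satisfy
$\nabla^{\alpha'}\phi_\alpha=\phi_{\alpha-\alpha'}$, which is zero unless
$\alpha'\le\alpha$. We determine $h=\Pi_kK$ by requiring that
$\tilde F=F-H_{k+1}^h(B,\cdot)$ satisfy
\begin{equation}\label{e:match}
 \tilde F(0)=0,\qquad\tilde F'(0)(\phi_\alpha u)=0,\qquad
 \tilde F''(0)(u,u')=0
\end{equation}
for $|\alpha|<s$ and all constants $u,u'\in\cG$. Note that
$|F|_{k,S,0}\le c$. The third condition says
$q(u)=\frac12L^{-kd}F''(0)(u,u)$, so $|q|\le c$. The first then determines
$\kappa$, with $L^{kd}|\kappa|\le c$. In the unknowns
$\tilde\ell_\alpha=L^{k(d/2-|\alpha|)}\ell_\alpha$, the second reads
\[
 \sum_{\alpha'\le\alpha}\Big(L^{-k(d+|\alpha-\alpha'|)}
 \sum_{x\in B}\phi_{\alpha-\alpha'}(x)\Big)\tilde\ell_{\alpha'}(u)
 =F'(0)\big(L^{-k(d/2+|\alpha|)}\phi_\alpha u\big).
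\]
This system is triangular with unit diagonal. Its coefficients are bounded
by $c$ and its right side by $c|u|$. Hence $h$ exists, is unique, and
satisfies $|h|_k\le c$. By translation invariance it does not depend on
$B$. The claims about real and even $K$ are clear.

\emph{Step 2: Approximation by polynomials.} For a field $f$ and
$0\le j\le s$ put
$f_j=f-\sum_{|\alpha|<j}\phi_\alpha\nabla^\alpha f(x_0)$. If
$|\alpha|\ge j$, then $\nabla^\alpha f_j=\nabla^\alpha f$. If
$|\alpha|<j$, then $\nabla^\alpha f_j(x_0)=0$. Summing along a monotone
path from $x_0$ then bounds $\nabla^\alpha f_j$ on $S$ by $cL^k$ times the
maximum on $S$ of the differences of the next order. It follows that
\begin{equation}\label{e:newton}
 \|f_j\|_{k,S}\le cL^{-d/2-j}\|f\|_{k+1,S}.
\end{equation}

\emph{Step 3: Contraction.} By \eqref{e:H} and \eqref{e:F},
$|\tilde F|_{k,S,t\eta}\le cw^{1/2}$; in particular
$|\tilde F|_{k,S,0}\le c$. For any fields $f,g$, \eqref{e:match} gives
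\[
 \tilde F'(0)f=\tilde F'(0)f_s,\qquad
 \tilde F''(0)(f,g)=\tilde F''(0)(f_1,g)+\tilde F''(0)(f-f_1,g_1).
\]
So by \eqref{e:newton} the forms $\tilde F'(0)$, $\tilde F''(0)$ and
$\tilde F^{(3)}(t\eta)$ have $\|\cdot\|_{k+1,S}$-norms at most
$cL^{-d/2-s}$, $cL^{-d-1}$ and $cL^{-3d/2}w^{1/2}$, respectively. Each of
these powers of $L$ is at most $L^{-d-1/2}$. Taylor's formula at $0$ for
$\tilde F,\tilde F',\tilde F''$, together with \eqref{e:F}, yields
\[
 |\tilde F|_{k+1,S,\eta}
 \le cL^{-d-1/2}(1+\|\eta\|_{k+1,S})^3w^{1/2}\le cL^{-d-1/2}w .
\]
The activity $\cM_kK$ is supported on single blocks, and its value on a
$(k+1)$-block is a sum of $L^d$ such functions $\tilde F$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Outcome of the renormalisation analysis}
We prove the following statement in Section~\ref{s:tuning}. For
$\psi\in\cG^\Lambda$ put
$[\psi]=\sum_{|\alpha|\le s+d}n^{2|\alpha|}|\nabla^\alpha\psi|_\Lambda^2$.

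\begin{theorem}\label{t:rep}
There is $\varrho>0$ with the following property. For every side length
$n'$ there are scalars $\kappa,\gamma$ and a quadratic form $q$ that
depend holomorphically on $\cK\in B_{2\varrho}(0)$, vanish at $\cK=0$, are
real for real $\cK$, and are bounded by $\frac18$. For every $n\le n'$ and
every $\psi\in\cG^{\Lambda_n}$ with zero sum, the quantities
\[
 P_n(\psi)=e^{\kappa n^d}\,\E\prod_{x\in\Lambda_n}
 \big(1+\cK(\xi(x)+\psi(x))\big),\qquad
 P_n^0(\psi)=e^{\gamma n^d}\,\E\prod_{x\in\Lambda_n}e^{-q(\xi(x)+\psi(x))}
\]
satisfy
\begin{equation}\label{e:rep}
 |P_n^0(0)-1|\le\tfrac18,\qquad
 |P_n(\psi)-P_n^0(\psi)|\le\tfrac18\,2^{-N}e^{c[\psi]} .
\end{equation}
\end{theorem}

\subsection{The free energy}
\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:rep}, $|P_n(0)-1|\le\frac14$. With the principal logarithm,
$\sW_n=\kappa-n^{-d}\log P_n(0)$ is therefore holomorphic, vanishes at
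$0$, and satisfies $e^{-n^d\sW_n}=\sZ_n(\cdot,0)$. These properties
determine $\sW_n$, so it does not depend on $n'$. We have
$|\sW_n-\kappa|\le\frac13n^{-d}$ for all $n\le n'$, with the same
$\kappa$. This gives $|\sW_n|\le1$ and $|\sW_n-\sW_{n'}|\le n^{-d}$. The
remaining claims follow from Cauchy's estimate.
\end{proof}

\subsection{The scaling limit}
\begin{proof}[Proof of Theorem~\ref{t:scaling}]
Take a limit point of $(\kappa,\gamma,q)$ as $n'\to\infty$. For this
triple \eqref{e:rep} holds for all $n$. We may subtract from $f_n$ its
mean. Let $\psi_n=T(T^*T)^{-1}f_n$. The operator $T(T^*T)^{-1}$ has norm
at most $cn$ and commutes with differences, while
$|\nabla^\alpha f_n|_\Lambda=O(n^{-1-|\alpha|})$. So $[\psi_n]$ is
bounded. A shift of the Gaussian variable gives
\[
 \frac{\sZ_n(\cK,f_n)}{\sZ_n(\cK,0)}
 =e^{\frac12|\psi_n|_\Lambda^2}\frac{P_n(\psi_n)}{P_n(0)},\qquad
 e^{\frac12(f_n,(D^*\tilde QD)^{-1}f_n)}
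 =e^{\frac12|\psi_n|_\Lambda^2}\frac{P_n^0(\psi_n)}{P_n^0(0)},
\]
where $\tilde Q=Q^{1/2}(1+2q)Q^{1/2}>0$. The second quantity is bounded,
so by \eqref{e:rep} the two differ by $O(2^{-N})$. Let $\hat A$ be the
symbol of $D^*\tilde QD$, and let
$\hat f^{(n)}(p)=n^{-d}\sum_xf(x/n)e^{-ip\cdot x/n}$. Then
\[
 (f_n,(D^*\tilde QD)^{-1}f_n)=\sum_p\big\langle\hat f^{(n)}(p),
 (n^2\hat A(p/n))^{-1}\hat f^{(n)}(p)\big\rangle ,
\]
where $p$ runs over the non-zero points of
$2\pi\Z^d\cap(-\pi n,\pi n]^d$. For fixed $p$, $\hat f^{(n)}(p)$ tends to
the Fourier coefficient of $f$, and
$n^2\hat A(p/n)\to\sum_{i,j}p_ip_j\tilde Q_{e_ie_j}$. By Parseval's
identity the terms with $|p|>t$ contribute $O(t^{-2})$, uniformly in $n$.
So the sum converges to $(f,\mathscr A^{-1}f)$.
\end{proof}

\section{Tuning the Initial Condition}\label{s:tuning}

\subsection{The initial activities}
For $|q|<\frac14$ and $0\le k\le N+1$, define by the logarithmic series
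\[
 \gamma_k(q)=\tfrac12n^{-d}\tr\log(1+2qC_k),\qquad\text{so that}\qquad
 \E\,e^{-\sum_xq(\xi_{\le k}(x))}=e^{-n^d\gamma_k(q)} .
\]
Put $\gamma=\gamma_{N+1}$. Differentiating along the segment from $C_k$ to
$C$ and using \eqref{e:cov} gives
\begin{equation}\label{e:gamma}
 |\gamma(q)-\gamma_k(q)|\le2|q|\,n^{-d}\tr(C-C_k)\le c|q|L^{-kd}.
\end{equation}
In particular $|\gamma(q)|\le c|q|$. For $h=(\kappa,\ell,q)$ consider the
following functions of $y=(y_\alpha)_{|\alpha|<s}$, $y_\alpha\in\cG$:
\begin{equation}\label{e:J}
 J(y)=(1+\cK(y_0))\,e^{\kappa+\sum_\alpha\ell_\alpha(y_\alpha)}-1,\qquad
 J^0(y)=e^{\gamma(q)-q(y_0)}-1 .
\end{equation}
With $y(x,\eta)=(\nabla^\alpha\eta(x))_{|\alpha|<s}$, define activities on
scale $0$ by
\[
 K_0(Y,\eta)=\prod_{x\in Y}J(y(x,\eta)),\qquad
 G_0(Y,\eta)=\prod_{x\in Y}J^0(y(x,\eta)),
\]
and let $K_{k+1}=\cR_k(K_k)$ and $G_{k+1}=\cR_k(G_k)$. Thus $K_k$ depends
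on $(\cK,\kappa,\ell)$, and $G_k$ on $q$ alone.

\begin{lemma}\label{l:init}
For $\|\cK\|+|h|_0<1/(cA)$, the activities $K_0,G_0\in\cB_0$ are
holomorphic in $(\cK,h)$. Moreover $\|G_0\|_0\le c_0|q|$, and
$\Phi(\cK,h)=K_0-G_0-\iota_0h$ satisfies
\[
 \|\Phi(\cK,h)\|_0\le c\|\cK\|+cA|h|_0^2 .
\]
\end{lemma}

\begin{proof}
Consider the norm
\[
 \|J\|_*=\sup_y\max_{j\le3}|J^{(j)}(y)|
 \exp\Big(-\frac{a^2}2|y_0|^2-\sigma\sum_{\alpha\ne0}|y_\alpha|^2\Big).
\]
By \eqref{e:K} and $a^2>1-\zeta$, the exponential series in \eqref{e:J}
converge in this norm, with bounded sums, for $\|\cK\|+|h|_0\le1/c$. So
$J$ and $J^0$ are holomorphic, vanish at the origin, and agree with their
linear parts up to quadratic errors. These linear parts are
$\cK(y_0)+\kappa+\sum_\alpha\ell_\alpha(y_\alpha)$ and
$\E\,q(\xi(0))-q(y_0)$. Their difference is $\cK(y_0)$ plus the function
that defines $\iota_0h$.

By submultiplicativity,
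$|K_0(Y,\cdot)|_{0,Y^+,\eta}\le(c\|J\|_*)^{|Y|}w_0^Y(\eta)$. So $K_0$ is a
continuous polynomial in $J$. If $cA\|J\|_*\le1$, then
$\|K_0\|_0\le c\|J\|_*$, and the polymers with $|Y|\ge2$ contribute at
most $cA\|J\|_*^2$. The same holds for $G_0$ and $J^0$, and the lemma
follows.
\end{proof}

\subsection{The Gaussian trajectories stay bounded}
We need to recover a small activity from its partition function.

\begin{lemma}\label{l:gas}
Let $z(Y)$ be complex numbers, indexed by the connected $k$-polymers, with
$|z(Y)|\le t\tau^{|Y|-1}$ and with the same value $z_1$ on all single
blocks. Extend $z$ multiplicatively over components. If $t,\tau\le1/c$,
then $\sum_Xz(X)$ is a product of $n^dL^{-kd}$ factors. Each factor depends
continuously on $z$ and lies within $ct(t+\tau)$ of $1+z_1$.
\end{lemma}

\begin{proof}
For a set $S$ of blocks let $Z_S=\sum_{X\subset S}z(X)$. Let $\hat Y$
consist of $Y$ and the blocks adjacent to it, so that $|\hat Y|\le\nu|Y|$
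with $\nu=(2r+1)^d$. For $B\in S$,
\[
 Z_S=Z_{S\setminus B}
 +\sum_{Y\text{ connected},\ B\in Y\subset S}z(Y)\,Z_{S\setminus\hat Y}.
\]
We show by induction on $|S|$ that $|Z_S/Z_{S\setminus B}-1|\le2t$, and in
particular $Z_S\ne0$. By the induction hypothesis,
$Z_{S\setminus\hat Y}/Z_{S\setminus B}$ is a product of at most $\nu|Y|$
numbers within $4t\le1$ of $1$. At most $\nu^{2j}$ connected polymers of
size $j$ contain $B$, as one sees by walking around a spanning tree. Hence
\[
 \Big|\frac{Z_S}{Z_{S\setminus B}}-1-z_1\Big|
 \le t\big((1+4t)^\nu-1\big)+t\sum_{j\ge2}\nu^{2j}2^{\nu j}\tau^{j-1}
 \le ct(t+\tau)\le t .
\]
This closes the induction. Removing the blocks one at a time gives the
factors.
\end{proof}

The next proposition replaces the change of the Gaussian measure.

\begin{proposition}\label{p:gauss}
There is $\eps_0=\eps_0(L,A)>0$ such that $\|G_k\|_k\le c|q|$ for all
$|q|\le\eps_0$ and $0\le k\le N$.
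\end{proposition}

\begin{proof}
Set $h_0=0$, $I_0=G_0$ and
\[
 h_{k+1}=h_k+\Pi_kI_k,\qquad I_{k+1}=\cM_kI_k+\cN_k(G_k).
\]
By \eqref{e:iota}, $G_k=\iota_kh_k+I_k$. By induction $G_k$ and $I_k$ are
even in $\eta$, and $h_k$ has no linear part.

\emph{Step 1: An a priori bound.} Fix $k$ and suppose that
$\|G_k\|_k\le\frac12A^{-3}$ for all $|q|\le\eps_0$. We claim that then
\begin{equation}\label{e:apriori}
 \|G_k\|_k\le c_1\big(|q|+\|I_k\|_k\big).
\end{equation}
Let $u$ be a constant field with $|u|\le L^{-kd/2}$. Since $\xi_{\le k}$
has zero sum, the cross terms in $\sum_xq(u+\xi_{\le k}(x))$ cancel. So
Lemma~\ref{l:R} gives the exact formula
\begin{equation}\label{e:exact}
 Z_k(G_k,u)=\E\,Z_0(G_0,u+\xi_{\le k})
 =\exp\big(n^d(\gamma(q)-\gamma_k(q)-q(u))\big).
\end{equation}
On the other hand $w_k^Y(u)\le c^{|Y|}$, so Lemma~\ref{l:gas} applies to
$z(Y)=G_k(Y,u)$ with $t=c\|G_k\|_k$ and $\tau=c/A$. The sum of the
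principal logarithms of its factors equals the exponent in
\eqref{e:exact}, since both are continuous in $q$ and vanish at $q=0$.
Dividing by the number of blocks, we obtain
\[
 \big|G_k(B,u)-L^{kd}(\gamma(q)-\gamma_k(q)-q(u))\big|
 \le cA^{-1}\|G_k\|_k .
\]
With \eqref{e:gamma} and $|I_k(B,u)|\le c\|I_k\|_k$, this gives
\[
 |H_k^{h_k}(B,u)|\le c\big(|q|+\|I_k\|_k+A^{-1}\|G_k\|_k\big).
\]
As $h_k$ has no linear part, these values control $|h_k|_k$. Indeed,
$H_k^{h_k}(B,u)-H_k^{h_k}(B,0)$ is its quadratic part evaluated at
$L^{kd/2}u$, and $H_k^{h_k}(B,0)$ then bounds its constant part by
\eqref{e:cov}. Hence
\[
 \|G_k\|_k\le c|h_k|_k+\|I_k\|_k
 \le c\big(|q|+\|I_k\|_k+A^{-1}\|G_k\|_k\big).
\]
For large $A$ this is \eqref{e:apriori}, with $c_1\ge1$ independent of
$\theta$, $L$ and $A$.

\emph{Step 2: Induction.} Let $c_2=c_1(1+c_0)$. We show that
$\|I_k\|_k\le c_0|q|$ and $\|G_k\|_k\le c_2|q|$ for all $|q|\le\eps_0$.
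For $k=0$ this follows from Lemma~\ref{l:init}. If it holds for $k$, then
Propositions~\ref{p:N} and~\ref{p:L} give, for small $\theta$ and
$\eps_0$,
\[
 \|I_{k+1}\|_{k+1}\le\theta(c_0+c_2)|q|\le c_0|q|,\qquad
 \|G_{k+1}\|_{k+1}\le cL^d|q|\le\tfrac12A^{-3}.
\]
Step 1 improves the second bound to $c_2|q|$.
\end{proof}

\subsection{Existence of a fixed point}

\begin{proposition}\label{p:tune}
There is a holomorphic map $\cK\mapsto h$ from $B_{2\varrho}(0)$ to $\cH$
that vanishes at $0$ and is real for real $\cK$, such that
$|h|_0\le c\eps$ and
\begin{equation}\label{e:shadow}
 \|G_k\|_k\le c\eps,\qquad\|K_k-G_k\|_k\le c\eps2^{-k}
 \qquad(0\le k\le N).
\end{equation}
\end{proposition}

\begin{proof}
Consider sequences $I=(I_0,\dots,I_N)$, $I_k\in\cB_k$, with the norm
$\|I\|=\max_k2^k\|I_k\|_k$. Given $I$, set
\[
 h_k=-\sum_{j=k}^{N-1}\Pi_jI_j,\qquad\Delta_k=\iota_kh_k+I_k .
\]
Since the norms on $\cH$ increase with the scale, $|h_k|_k$ and
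$\|\Delta_k\|_k$ are at most $c2^{-k}\|I\|$. Let $G_k$ be the Gaussian
trajectory for the quadratic part of $h_0$, and define $\Psi(\cK,I)$ by
\[
 \Psi_0=\Phi(\cK,h_0),\qquad
 \Psi_{k+1}=\cM_kI_k+\cN_k(G_k+\Delta_k)-\cN_k(G_k).
\]
Let $\|I\|<\eps$ and $\|\cK\|<2\varrho$. For small $\eps$ the map $\Psi$
is holomorphic there, and Proposition~\ref{p:gauss} gives
$\|G_k\|_k+\|\Delta_k\|_k\le c\eps\le\frac12A^{-3}$. By
Lemma~\ref{l:init} and Propositions~\ref{p:N} and~\ref{p:L},
\[
 \|\Psi_0\|_0\le c\varrho+cA\eps^2,\qquad
 2^{k+1}\|\Psi_{k+1}\|_{k+1}\le c\theta\eps .
\]
So $\|\Psi\|\le\eps/4$ by our choice of parameters. By Cauchy's estimate,
$\Psi(\cK,\cdot)$ is a $\frac12$-contraction of the closed ball of radius
$\eps/2$. Its fixed point is the uniform limit of the iterates of $0$. It
is therefore holomorphic in $\cK$, real for real $\cK$, and zero for
$\cK=0$.

Take $h=h_0$ at the fixed point. The equation $I_0=\Phi(\cK,h)$ says that
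$K_0=G_0+\Delta_0$. Since $h_{k+1}=h_k+\Pi_kI_k$, we have
$\cL_k\Delta_k=\iota_{k+1}h_{k+1}+\cM_kI_k$. Hence the remaining equations
say that $\cR_k(G_k+\Delta_k)=G_{k+1}+\Delta_{k+1}$. So
$K_k=G_k+\Delta_k$ for all $k$, which gives \eqref{e:shadow}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{t:rep}]
Apply Proposition~\ref{p:tune} on $\Lambda_{n'}$. This gives
$h=(\kappa,\ell,q)$ and $\gamma=\gamma(q)$, of size at most $c\eps$, and
functions $J,J^0$ with $\|J\|_*,\|J^0\|_*\le c\eps$. For $n\le n'$, let
$K_k$ and $G_k$ be the trajectories on $\Lambda_n$ that start from these
same functions. The proof of Lemma~\ref{l:init} shows that they satisfy
\eqref{e:shadow} for $k=0$.

Let $k<N$ and let $B$ be a $k$-block. Iterating Lemma~\ref{l:R} gives
\[
 K_k(B,\eta)=\sum_{X:\,\pi^kX=B}\E\prod_{x\in X}
 J\big(y(x,\eta+\xi_{\le k})\big),
\]
and similarly for $G_k$. All polymers and field values that enter this
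formula lie in $B^+$, a cube of side $(2d+1)L^k$, and $n\ge L^{k+1}$.
Within this cube, adjacency, the map $\pi$ and the kernel of
$C_k=1-\chi_k(TT^*)$ are the same as on $\Z^d$. Hence $K_k(B,\cdot)$,
$G_k(B,\cdot)$ and $w_k^B$ are the same on both tori. On connected
polymers with at least two blocks, $\cR_k$ agrees with $\cN_k$, whose
Lipschitz constant is at most $\frac12$. Since $\|\cdot\|_k$ is a supremum
over polymers, induction gives \eqref{e:shadow} on $\Lambda_n$ for all
$k<N$. One more step, using $\|\cL_{N-1}\|\le cL^d$, gives
\[
 \|G_N\|_N\le c_L\eps,\qquad\|K_N-G_N\|_N\le c_L\eps2^{-N}.
\]
For $N=0$ these are the bounds we started from.

Because $\xi+\psi$ has zero sum, the terms with $\ell$ cancel in
$Z_0(K_0,\xi+\psi)=\prod_x(1+J)$. So by Lemma~\ref{l:R},
\[
 P_n(\psi)=\E\,Z_N(K_N,\psi+\xi_{N+1}),\qquad
 P_n^0(\psi)=\E\,Z_N(G_N,\psi+\xi_{N+1}).
\]
There are fewer than $L^d$ blocks on scale $N$, so each $Z_N$ is a sum of
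at most $c_L$ products of at most $L^d$ factors. For small $\eps$ and every
non-empty $X$,
\[
 |G_N(X,\cdot)|\le c_L\eps\,w_N^X,\qquad
 |K_N(X,\cdot)-G_N(X,\cdot)|\le c_L\eps2^{-N}w_N^X .
\]
Lemma~\ref{l:weights}(iii) gives
$\E\,w_N^X(\psi+\xi_{N+1})\le c_Le^{c[\psi]}$. Summing over $X$ and taking
$\eps$ small proves \eqref{e:rep}.
\end{proof}

\end{document}
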